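\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
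\newcommand{\vs}{\vartheta^\star}
\newcommand{\Hs}{\ensuremath{(H^\star)}}
\newcommand{\He}{\ensuremath{(H^\star_{\rm ell})}}

\title{Sharp rates for the ergodic simulation of invariant distributions of McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\cW_2$-error of the self-interacting Euler scheme with decreasing step that Chassagneux and Pag\`es proposed for computing the invariant distribution of a confluent McKean-Vlasov SDE with Lipschitz coefficients. For uniformly elliptic noise of sublinear growth, we find the exact worst-case exponent in every dimension, for all polynomial steps and weights. Suitably tuned, $n$ steps give an error of order $n^{-1/d}$ if $d\ge5$, which no measure with $n$ atoms can beat, and $n^{-1/\max(d,3)+o(1)}$ if $d\le 4$. Without ellipticity we improve the known rates in every dimension and find the exact exponent for $d\ge5$; with four moments, its best value is $1/(d+1)$. The same exponents are achieved almost surely.
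\end{abstract}

\section{Introduction}

Let $W$ be a $q$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathcal A,\P,(\cF_t)_{t\ge0})$. Consider the $\R^d$-valued McKean-Vlasov SDE
\begin{equation}\label{mkv}
\mathrm dX_t=b(X_t,[X_t])\ud t+\sigma(X_t,[X_t])\ud W_t,
\end{equation}
in which $[X_t]$ is the law of $X_t$. We ask how fast a single simulated trajectory recovers the invariant distribution of \eqref{mkv}. The framework is that of Chassagneux and Pag\`es \cite{CP}.

\medskip\noindent
\Hs: There are $L\ge1$ and $\alpha>\beta\ge0$ such that, for all $x,y\in\R^d$ and $\mu,\mu'\in\cP_2(\R^d)$,
\begin{align*}
|b(x,\mu)-b(y,\mu')|+\|\sigma(x,\mu)-\sigma(y,\mu')\|_F&\le L\big(|x-y|+\cW_2(\mu,\mu')\big),\\
2\big(b(x,\mu)-b(y,\mu')\,|\,x-y\big)+\|\sigma(x,\mu)-\sigma(y,\mu')\|_F^2&\le-\alpha|x-y|^2+\beta\,\cW_2^2(\mu,\mu').
\end{align*}
We put $\vs=1-\beta/\alpha$. Under \Hs, equation \eqref{mkv} has a unique invariant distribution $\nu^\star$ in $\cP_2(\R^d)$, and $\nu^\star$ has a finite moment of order $2p$ for some $p>1$ \cite[Section 2]{CP}. We fix such a $p$ and write
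\[
B=b(\cdot,\nu^\star),\qquad \Sigma=\sigma(\cdot,\nu^\star),\qquad a=\Sigma\Sigma^\top .
\]
Our second set of assumptions restricts only $\Sigma$, and adds no smoothness.

\medskip\noindent
\He: \Hs\ holds, $a\ge\lambda I_d$ for some $\lambda>0$, and $\|\Sigma(x)\|_F=o(|x|)$ as $|x|\to\infty$.

\medskip
Given $\g_1>0$, $r\in(0,1)$ and $\kappa>0$, define steps and weights by
\[
\g_n=\g_1n^{-r},\quad \Gamma_n=\sum_{k=1}^n\g_k,\qquad w_n=n^{\kappa-1},\quad H_n=\sum_{k=1}^nw_k ,
\]
and let $Z_n=(W_{\Gamma_n}-W_{\Gamma_{n-1}})/\sqrt{\g_n}$. The scheme starts from $\bar\cX_0\in L^2(\cF_0)$ and $\bar\nu_0=\delta_{\bar\cX_0}$, and reads
\begin{equation}\label{scheme}
\bar\cX_n=\bar\cX_{n-1}+\g_n b(\bar\cX_{n-1},\bar\nu_{n-1})+\sqrt{\g_n}\,\sigma(\bar\cX_{n-1},\bar\nu_{n-1})Z_n,\qquad
\bar\nu_n=\frac1{H_n}\sum_{k=1}^nw_k\delta_{\bar\cX_{k-1}} .
\end{equation}
The choice $\kappa=1-r$ is exactly the algorithm of \cite{CP}. Other values of $\kappa$ cost the same. Weights of this kind go back to Lamberton and Pag\`es \cite{LP} for ordinary SDEs, and were used by Du, Jiang and Li \cite{DJL} for self-interacting processes.

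\medskip
Self-interaction as a way of approximating $\nu^\star$ was proposed in \cite{ABRS} and quantified in \cite{DJL}. Time discretizations are studied in \cite{CP,CL}; see also the abstract framework of \cite{ABCK}. For $\kappa=1-r$ and $r=r^\star:=\vs/(1+\vs)$, the best quadratic mean bound of \cite[Theorem 1.2]{CP} is, up to an arbitrarily small power of $n$,
\begin{equation}\label{old}
\Gamma_n^{-\frac1{2(d+3)}}+n^{-r^\star/2}.
\end{equation}
Chassagneux and Pag\`es suggest that the order $\frac1{2(d+3)}$ could be raised to $\frac1d$, as in the theorem of Fournier and Guillin \cite{FG} for independent samples.

That order comes from the occupation measure of the stationary diffusion, on which there has since been progress. The note \cite{CPn} reaches $\frac1{2(d+2)}$ in the elliptic case. Schilling, Wang, Wu and Zhu \cite{SWWZ} obtain up to $\frac1{2d+1}$ under $\cW_1$-contraction, and the Fournier--Guillin order $\frac1{d\vee4}$ under a spectral gap. Pag\`es and Panloup \cite{PP26} reach the latter order, up to a small loss, under more flexible mixing conditions. On compact manifolds, elliptic diffusions are known to do better than independent samples, with order $\frac1{d-2}$ for $d\ge5$ \cite{WZ,DGNT}. These results concern processes in continuous time. For the discretization, a bias of order close to $1$ in Wasserstein distance is known when the coefficients are smooth \cite{AJK,PP23}.

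We go beyond the Fournier--Guillin order, for the implemented scheme, and we prove matching lower bounds. There are three main ingredients.
\begin{itemize}
\item By contraction, the distance from an occupation measure $\mu$ to $\nu^\star$ is controlled by the distance from $\mu$ to its image under the dynamics. The difference of these two measures is essentially a martingale, so no mixing is needed.
\item In the elliptic case we use a multiscale $H^{-1}$ bound, in the spirit of \cite{AST,Le,Pe}, with a resolution that depends on the position.
\item We show that the $\cW_2$-bias of an elliptic Euler scheme with step $\g$ is $\g^{1-o(1)}$, even for multiplicative noise and merely Lipschitz coefficients.
\end{itemize}

Section \ref{se stat} deals with the stationary diffusion, and Section \ref{se frozen} with the Euler scheme whose measure argument is frozen at $\nu^\star$. Section \ref{se scheme} proves the upper bounds for \eqref{scheme} and Section \ref{se lower} the lower bounds. Two technical lemmas are proved in the Appendix.

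\subsection{Main results}

Write $\cE_n=\E[\cW_2^2(\bar\nu_n,\nu^\star)]^{1/2}$.

\begin{Theorem}[Quadratic mean rates]\label{th L2}
For every $\vartheta\in(0,\vs)$ there is a constant $C$, independent of $\bar\cX_0$, such that
\[
\cE_n\le C\,n^{-\zeta}\Lambda_n+C\big(1+\|\bar\cX_0\|_2\big)\,n^{-\kappa\vartheta/2},\qquad n\ge2,
\]
in each of the following cases.
\begin{enumerate}[i)]
\item Under \Hs, with
\[
\zeta=\min\Big\{\frac r2,\ (1-r)\zeta_p\Big\},\qquad \zeta_p=\min\Big\{\frac1{(d-1)\vee4},\ \frac{p-1}{2p}\Big\}.
\]
Here $\Lambda_n=\log n$ if $d=5$ or if the two numbers defining $\zeta_p$ are equal, and $\Lambda_n=1$ otherwise.
\item Under \He, with
\[
\zeta=\min\Big\{r,\ \frac{1-r}{(d-2)\vee2},\ \frac1d\Big\}
\]
and $\Lambda_n=n^\eta$, for any fixed $\eta>0$. If $d\ge5$ and $r\ge2/d$, one can take $\Lambda_n=1$.
\end{enumerate}
\end{Theorem}

In both cases we set $\zeta^\star=\min\{\zeta,\kappa\vs/2\}$.

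\begin{Theorem}[Almost sure rates]\label{th as}
In both cases of Theorem \ref{th L2}, $\cW_2(\bar\nu_n,\nu^\star)=o(n^{-\zeta^\star+\eta})$ almost surely, for every $\eta>0$.
\end{Theorem}

\begin{Theorem}[Optimality]\label{th lower}
Consider case ii) with any $d\ge1$, or case i) with $d\ge5$. For all values of $\g_1,r,\kappa,\vs$ (and of $p$ in case i)) and every $\eta>0$, there are coefficients satisfying the assumptions and an initial value in $L^2$ such that
\[
\liminf_{n\to\infty} n^{\zeta^\star+\eta}\,\cE_n>0 .
\]
Moreover, for every model satisfying \He, there is $C$ such that $\cW_2(\mu,\nu^\star)\ge n^{-1/d}/C$ for every $n$ and every probability measure $\mu$ with at most $n$ atoms.
\end{Theorem}

Optimizing over the parameters gives the following statement.

\begin{Corollary}\label{co main}
Let $\kappa\ge1/\vs$.
\begin{enumerate}[i)]
\item Under \He, if $d\ge5$ and $r=2/d$, then $\cE_n\asymp n^{-1/d}$. If $d\le4$ and $r=1/3$, then $\cE_n=O(n^{-1/(d\vee3)+\eta})$ for every $\eta>0$.
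\item Under \Hs, if $d\ge5$, $p\ge2$ and $r=2/(d+1)$, then $\cE_n=O(n^{-1/(d+1)})$, with an extra factor $\log n$ when $d=5$.
\end{enumerate}
No choice of $(r,\kappa)$ gives a better exponent over these classes of models.
\end{Corollary}

\paragraph{Comments:}
With the scheme, the steps and the assumptions of \cite{CP}, and enough moments, Theorem \ref{th L2} i) replaces $\frac1{2(d+3)}$ in \eqref{old} by $\frac1{(d-1)\vee4}$. This reaches the suggested Fournier--Guillin order in every dimension and exceeds it for $d\ge5$. Theorem \ref{th as} removes the ellipticity, the fourth moment condition and the barrier $n^{-1/6}$ of \cite[Theorem 1.3]{CP}. For few moments, the comparison should be made with \cite[Theorem 1.1]{CPn}, whose formula contains $2p-2$ where \cite{CP} prints $2p-1$. Indeed, Section \ref{se lower} shows that the exponent must tend to $0$ as $p\downarrow1$.

For the original weights $\kappa=1-r$, the best worst-case exponent under \He\ is
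\[
\min\Big\{\frac{\vs}{2+\vs},\ \frac1d\Big\}.
\]
In dimension one, it tends to $1/3$ as the interaction vanishes and equals $0.087$ for $\vs=0.19$. The experiments of \cite[Section 1.2]{CP} report about $1/3$ and $0.09$ in these two situations. Increasing $\kappa$ removes the slowdown altogether.

Some questions remain open. We do not know the exact exponent for degenerate noise when $d\le4$. In case ii), we remove the factor $n^\eta$ only for $d\ge5$ and $r\ge2/d$. Finally, our example for the term $\kappa\vs/2$ uses an initial value with only two moments. We do not claim that this term is sharp for a deterministic start or in the almost sure sense.

\subsection{Notations}

$\bullet$ We write $\nu=\nu^\star$ and $\jb x=1+|x|$. The closed ball with centre $x$ and radius $s$ is $\B(x,s)$, and $\B_R=\B(0,R)$. The norm of $L^2(\nu)$ is $\|\cdot\|_\nu$, and $\Lip(f)$ is the Lipschitz constant of $f$.

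\noindent$\bullet$ The constant $C$ may change from line to line. It may depend on the model, on $\g_1,r,\kappa$, and on auxiliary parameters such as $\ve,\theta,K$. The letter $c$ denotes an \emph{exponent}, which may also change but depends only on $d$. The number $K$ is fixed and as large as we please.

\noindent$\bullet$ Most estimates concern a block of steps $N<k\le n$, where $N$ is large and $2N\le n\le4N$. We then write $\g=\g_N$ and $T=N\g_N\asymp\Gamma_N$, and $\max_n$ refers to this range of $n$.

\noindent$\bullet$ We use freely that $\cW_2^2$ is jointly convex under mixtures.

\section{The stationary diffusion}\label{se stat}

Let $X^y$ solve $\mathrm dX_t=B(X_t)\ud t+\Sigma(X_t)\ud W_t$ with $X_0=y$. Let $(P_t)$ be its semigroup and $\cL=B\cdot\nabla+\frac12a:\nabla^2$ its generator. From now on $X$ denotes the stationary solution, with $X_0\sim\nu$; we enlarge $\cF_0$ if needed. By \Hs\ and It\^o's formula,
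\begin{equation}\label{contr}
\E|X^y_t-X^{y'}_t|^2\le e^{-\alpha t}|y-y'|^2 .
\end{equation}
We also have
\begin{equation}\label{lyap}
\cL|x|^{2k}\le C-|x|^{2k}/C
\end{equation}
for $k=1$ under \Hs, and for every integer $k\ge1$ under \He. In the second case $\nu$ has moments of all orders.

The occupation measure of $X$ over a block is $\mu_n^X=\int\omega_n(t)\delta_{X_t}\ud t$, where
\[
\omega_n=\frac1{H_n-H_N}\sum_{k=N+1}^n\frac{w_k}{\g_k}\1_{[\Gamma_{k-1},\Gamma_k)} .
\]
The probability density $\omega_n$ is supported in $[\Gamma_N,\Gamma_{4N}]$, an interval of length at most $3T$. Its supremum and its total variation are at most $C/T$, and $\omega_n\le C\omega_{4N}$.

\subsection{Occupation times of small balls}

For a Borel set $A$, let $V(A)=\sup_y\E\int_0^1\1_A(X^y_t)\ud t$.

\begin{Lemma}\label{le occ}
Let $x\in\R^d$ and $\ell,\tau>0$.
\begin{enumerate}[(a)]
\item Under \Hs, if $B(x)\ne0$, then $V(\B(x,\ell))\le C\jb x^2|B(x)|^{-3}\ell$.
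\item Under \He, if $d\ge3$, then $\sup_y\E\int_0^\tau\1_{\B(x,\ell)}(X^y_t)\ud t\le C(\ell^2+\jb x^c\,\tau\,\ell^{5/2})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $v=|B(x)|$ and $e=B(x)/v$, and let $s$ be the operator norm of $\Sigma(x)$. Both $v$ and $s$ are at most $C\jb x$, so it suffices to prove the bound $C(1+s^2/v^2)\ell/v$.

\emph{Step 1: balls of radius $\varrho\ge s$.} Let $\varsigma(y)=(\varrho^2+|y-x|^2)^{1/2}$ and $\Phi(y)=(e\,|\,y-x)/\varsigma(y)$. Then $|\Phi|\le1$ and
\[
(e\,|\,\nabla\Phi)\ge\varrho^2\varsigma^{-3},\qquad \varsigma|\nabla\Phi|+\varsigma^2|\nabla^2\Phi|\le C,\qquad |B(y)-B(x)|+\|\Sigma(y)\|_F\le C\varsigma .
\]
Hence $\cL\Phi\ge v\varrho^2\varsigma^{-3}-C$, and It\^o's formula gives
\begin{equation}\label{occ1}
V(\B(x,\varrho))\le C\varrho/v\qquad\text{for }\varrho\ge s .
\end{equation}

\emph{Step 2: one passage.} Now let $\varrho=(s\wedge v)/(6L)$. If $2\ell>\varrho$, then \eqref{occ1} or the trivial bound $V\le1$ gives $V(\B(x,\ell))\le C\ell/v$. So assume $2\ell\le\varrho$. Choose a unit vector $e''$ with $|\Sigma(x)^\top e''|=s$ and $(e\,|\,e'')\ge0$, and put $e'=e+2e''$. For $y\in\B(x,\varrho)$,
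\[
(e'\,|\,B(y))\ge v/2,\qquad s/2\le|\Sigma(y)^\top e'|\le7s/2 .
\]
Let $g(z)=(6+z/\ell)_+$ for $z\le3\ell$ and $g(z)=9\exp(-v(z-3\ell)/(16s^2))$ for $z\ge3\ell$. Put $G(y)=\int_{-\infty}^{(e'|y-x)}g(z)\ud z$. Then $0\le G\le C(\ell+s^2/v)$. Moreover $\cL G\ge0$ on $\B(x,\varrho)$, and $\cL G\ge v+s^2/(8\ell)$ on $\B(x,\ell)$. By It\^o's formula, the expected time spent in $\B(x,\ell)$ before leaving $\B(x,\varrho)$ is at most
\[
C\,\frac{\ell+s^2/v}{v+s^2/\ell}=\frac{C\ell}v .
\]

\emph{Step 3: the number of passages.} Consider the successive passages from $\B(x,\ell)$ to the boundary of $\B(x,\varrho)$. Each covers a distance at least $\varrho/2$, with drift at most $2v$ and diffusion coefficient at most $Cs$. By Doob's inequality, each lasts at least $\tau_0=\min\{s/v,v^2/s^2\}/C\le1$ with conditional probability at least $1/2$. The expected number of passages that begin before time $1$ is therefore at most $4V(\B(x,\varrho))/\tau_0$. By \eqref{occ1}, this is at most $C\min\{s/v,1\}/\tau_0\le C(1+s^2/v^2)$. We conclude with Step 2 and the strong Markov property.

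\smallskip
(b) Let $z=a(x)^{-1/2}(y-x)$, $\varsigma=(\ell^2+|z|^2)^{1/2}$ and $\Phi(y)=\varsigma^{-1/2}$. As $d\ge3$,
\[
a(x):\nabla^2\Phi=\Delta_z\varsigma^{-1/2}=-\tfrac12\varsigma^{-9/2}\big(d\ell^2+(d-\tfrac52)|z|^2\big)\le-\tfrac14\varsigma^{-5/2}.
\]
Also $|a(y)-a(x)|\le C\jb x^c(\varsigma+\varsigma^2)$ and $|B(y)|\le C\jb x^c(1+\varsigma)$. With Young's inequality,
\[
\cL\Phi\le-\tfrac18\varsigma^{-5/2}+C\jb x^c(\varsigma^{-3/2}+\varsigma^{-1/2})\le-\tfrac1{16}\varsigma^{-5/2}+C\jb x^c .
\]
Since $0\le\Phi\le\ell^{-1/2}$, and $\varsigma\le C\ell$ on $\B(x,\ell)$, It\^o's formula gives the claim.
\end{proof}

\subsection{Convergence of the empirical measure without ellipticity}

\begin{Proposition}\label{pr deg}
Under \Hs, with $\zeta_p$ and $\Lambda_N$ as in Theorem \ref{th L2} i),
\[
\max_n\E\,\cW_2^2(\mu_n^X,\nu)\le CT^{-2\zeta_p}\Lambda_N^2,\qquad \E\max_n\cW_2^2(\mu_n^X,\nu)\le CT^{-2\zeta_p}\log^3N .
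\]
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $\bar P=\int_1^2P_u\ud u$. By \eqref{contr}, $\cW_2(\mu\bar P,\nu)\le e^{-\alpha/2}\cW_2(\mu,\nu)$ for every $\mu\in\cP_2(\R^d)$. The triangle inequality then gives
\begin{equation}\label{fixed}
\cW_2(\mu,\nu)\le(1-e^{-\alpha/2})^{-1}\,\cW_2(\mu,\mu\bar P).
\end{equation}

\emph{Step 2.} Fix a Borel set $A$ and put $\Xi_t=\int_t^{t+1}\1_A(X_u)\ud u$. By the Markov property, $\E\,\Xi_t^2\le2\nu(A)V(A)$. Let
\[
\xi_t=\Xi_{t+1}-\bar P\1_A(X_t)=\Xi_{t+1}-\E[\Xi_{t+1}|\cF_t].
\]
Then
\[
(\mu_n^X-\mu_n^X\bar P)(A)=\int\omega_n(t)\xi_t\ud t+\int\Big(\omega_n(t)-\int_1^2\omega_n(t-u)\ud u\Big)\1_A(X_t)\ud t .
\]
The variables $\xi_t$ and $\xi_{t'}$ are orthogonal when $|t-t'|\ge2$. Hence $\E(\int_I\omega\xi\ud t)^2\le C|I|\,\|\omega\|_\infty^2\nu(A)V(A)$ for every interval $I$ and every bounded deterministic $\omega$. By the total variation bound on $\omega_n$, the second integral is at most $CT^{-1}\max_i\Xi_i$ in absolute value, where $i$ runs over $O(T)$ integers that do not depend on $n$. We bound this maximum by $(\sum_i\Xi_i^2)^{1/2}$. Since $\mu_n^X$ and $\mu_n^X\bar P$ both have mean $\nu$, we obtain
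\begin{equation}\label{cell}
\E\big|(\mu_n^X-\mu_n^X\bar P)(A)\big|\le C\min\Big\{\nu(A),\sqrt{\nu(A)V(A)/T}\Big\}.
\end{equation}
By Lemma \ref{le elem}(b) and $\omega_n\le C\omega_{4N}$, the same holds with $\max_n$ inside the expectation, at the cost of a factor $\log N$.

\emph{Step 3.} Let $\mathcal R_0=(-1,1]^d$ and $\mathcal R_i=(-2^i,2^i]^d\setminus(-2^{i-1},2^{i-1}]^d$ for $i\ge1$. Let $\mathcal A_{i,l}$ be the partition of $\mathcal R_i$ induced by the $2^{dl}$ cubes of side $\ell=2^{i+1-l}$ that tile $(-2^i,2^i]^d$. By \cite[Lemmas 5 and 6]{FG}, any two probability measures satisfy
\begin{equation}\label{FG}
\cW_2^2(\mu,\mu')\le C\sum_{i,l\ge0}4^{i-l}\sum_{A\in\mathcal A_{i,l}}|\mu(A)-\mu'(A)| .
\end{equation}
We claim that $\sum_{A\in\mathcal A_{i,l}}V(A)\le C2^{Dl}$, where $D=(d-1)\vee3$. For $d\le3$ this follows from $V\le1$. Let $d\ge4$. The map $-B$ is continuous and strongly monotone, so it has a zero $x_*$, and $|B(x)|\ge\frac\alpha2|x-x_*|$. Only $O(1)$ cubes lie within distance $\ell$ of $x_*$. By Lemma \ref{le occ}(a), the others contribute at most
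\[
C4^i\ell^{1-d}\int_{|x-x_*|\le C2^i}|x-x_*|^{-3}\ud x\le C2^{(d-1)l},
\]
which proves the claim.

Put $m_i=2^{-2pi}$, so that $\nu(\mathcal R_i)\le Cm_i$. From \eqref{fixed}, \eqref{cell}, \eqref{FG} and the Cauchy--Schwarz inequality,
\[
\E\,\cW_2^2(\mu_n^X,\nu)\le C\sum_{i,l\ge0}4^{i-l}\min\Big\{m_i,\sqrt{m_i2^{Dl}/T}\Big\}
\le C\sum_{i\ge0}4^im_i\min\Big\{1,(m_iT)^{-\frac2{D\vee4}}\Big\}.
\]
If $D=4$, the last summand carries an extra factor $\log(2+m_iT)$. Splitting the sum at $m_iT=1$ gives the first bound. The second follows in the same way.
\end{proof}

\subsection{The elliptic case: regularity}

Until the end of Section \ref{se stat} we assume \He.

\begin{Lemma}\label{le reg}
\begin{enumerate}[(a)]
\item The measure $\nu$ has a positive continuous density $\rho$, which decays faster than any power. There is $c_0>0$ such that, for $\theta\in(0,1)$ and $|y-x|\le\mathfrak r_x:=c_0\jb x^{-2}$,
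\[
\rho(x)/C\le\rho(y)\le C\rho(x),\qquad |\rho(y)-\rho(x)|\le C_\theta\jb x^2|y-x|^\theta\rho(x).
\]
\item Let $f$ be Lipschitz. Then $u=\int_0^\infty(P_tf-\nu(f))\ud t$ is a Lipschitz $C^2$ solution of $\cL u=\nu(f)-f$, and $v=(\nabla u,\nabla^2u)$ satisfies
\begin{align}
\big\|\jb\cdot^{-c}(f-\nu(f))\big\|_\nu+\big\|\jb\cdot^{-c}\,\nabla v\big\|_\nu&\le C\|\nabla f\|_\nu,\label{poisson2}\\
\|v\|_{W^{1,k}(\B(x,1))}&\le C_k\jb x^c\,\Lip(f),\qquad 2\le k<\infty .\label{poissonk}
\end{align}
\end{enumerate}
\end{Lemma}

\begin{proof}
Around $x$, use the coordinates $y=x+\ve_xa(x)^{1/2}z$, $|z|<12$, where $\ve_x=\ve_0\jb x^{-2}$. Near $x$, the Lipschitz constant of $a$ and the norms of $B$ and $\Sigma$ are $O(\jb x)$. So, for a small $\ve_0$ independent of $x$, the operator $\ve_x^2\cL$ becomes $\tilde\cL=\tilde B\cdot\nabla+\frac12\tilde a:\nabla^2$, where $\frac12I_d\le\tilde a\le2I_d$, $|\tilde B|\le1$, and $\tilde a,\tilde B$ are $1$-Lipschitz. The image of $\{|z|\le1\}$ contains $\B(x,\mathfrak r_x)$ if $c_0=\ve_0\sqrt\lambda$. The image $U_x$ of $\{|z|<2\}$ lies in $\B(x,1)$. We use the following classical facts, whose constants do not depend on $x$.
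\begin{itemize}
\item A nonnegative measure that annihilates $\tilde\cL C_c^\infty$ has a continuous density $\tilde\rho$, which belongs to $W^{1,k}_{\rm loc}$ for all finite $k$ \cite{BKR}. It solves $\operatorname{div}(\tilde a\nabla\tilde\rho+(\operatorname{div}\tilde a-2\tilde B)\tilde\rho)=0$.
\item Such a solution satisfies Harnack's inequality on $\{|z|<3\}$ \cite[Theorem 8.20]{GT}. By the interior $W^{1,k}$ estimate \cite[Chapter 7]{GM}, its $\theta$-H\"older norm on $\{|z|\le1\}$ is at most $C_\theta\sup_{|z|<3}\tilde\rho$.
\item If $\tilde u$ is $C^2$ and $\tilde\cL\tilde u$ is Lipschitz, then \cite[Theorems 9.11 and 9.19]{GT}
\[
\|\tilde u\|_{W^{3,k}(|z|<1)}\le C_k\big(\|\tilde u\|_{L^k(|z|<2)}+\|\tilde\cL\tilde u\|_{W^{1,k}(|z|<2)}\big).
\]
\end{itemize}
The first two facts give (a). The decay follows from $\rho(x)\le C\mathfrak r_x^{-d}\nu(\B(x,\mathfrak r_x))$ and the moments of $\nu$.

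For (b), \eqref{contr} shows that $u$ is well defined and that $\Lip(u)\le2\Lip(f)/\alpha$. By the strong Markov property, $u$ coincides on each ball with the classical solution of the Dirichlet problem with boundary data $u$; see \cite[Section 2]{CPn}. If $f$ has bounded first and second derivatives, \eqref{contr} gives $|\nabla P_tf|^2\le e^{-\alpha t}P_t|\nabla f|^2$. Therefore $\|\nabla u\|_\nu\le2\|\nabla f\|_\nu/\alpha$. This extends to Lipschitz $f$ by mollification and lower semicontinuity.

In the coordinates $z$, integrate $\tilde\cL\tilde u$ against a fixed bump function. One integration by parts bounds the result by $C\|\nabla\tilde u\|_{L^1}$. The Poincar\'e inequality on $\{|z|<2\}$ then gives $\|\tilde\cL\tilde u\|_{L^k}\le C(\|\nabla\tilde\cL\tilde u\|_{L^k}+\|\nabla\tilde u\|_{L^k})$. Apply the third fact to $\tilde u$ minus its mean and return to the original coordinates:
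\[
\|f-\nu(f)\|_{L^k(\B(x,\mathfrak r_x))}+\|v\|_{W^{1,k}(\B(x,\mathfrak r_x))}\le C_k\jb x^c\big(\|\nabla u\|_{L^k(U_x)}+\|\nabla f\|_{L^k(U_x)}\big).
\]
A covering argument yields \eqref{poissonk}. For \eqref{poisson2}, take $k=2$, square, multiply by $\jb x^{-2c}\rho(x)$, integrate in $x$, and use Harnack's inequality on $U_x$.
\end{proof}

\subsection{The elliptic case: a multiscale transport inequality}

Let $R$ be large and $\ell=R^{-3}$. By Lemma \ref{le reg}, $\rho$ varies by a bounded factor on every ball of radius $4\ell$ centred in $\B_{R+3}$. Let $\phi_s$ be the uniform probability density on $\B_s$, and let $\Psi_s(z)=s^{-1}z\,\phi_s(z)$.

Fix a Borel function $h:\R^d\to(0,\ell]$, the \emph{resolution}, such that $h(y)\le Ch(x)$ whenever $x,y\in\B_{R+2}$ and $|x-y|\le\ell$. Define a Markov kernel by $Sf(y)=(f*\phi_{h(y)})(y)$. For $\mu,m\in\cP_2(\R^d)$, put
\begin{align*}
J_0(x)&=\int_{\B_R}\phi_\ell(x-y)\,(\mu-m)(\mathrm dy),\\
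J(x)&=\int_0^\ell\int_{\B_R}\1_{\{h(y)\le s\}}\Psi_s(x-y)\,(\mu-m)(\mathrm dy)\ud s,\\
\mathfrak b&=\sup_{\Lip(f)\le4R}\Big\{(m-\nu)(Sf)-\tfrac1{24}\|\nabla f\|_\nu^2\Big\}.
\end{align*}
In the applications, $\mu$ is random and $m$ is its mean. Then $J_0$ and $J$, which vanish outside $\B_{R+1}$, measure the fluctuations, and $\mathfrak b$ measures the bias.

\begin{Proposition}\label{pr multi}
For every $\delta>0$,
\[
\cW_2^2(\mu,\nu)\le C\Big\{(\mu+\nu)(h^2)+\int\frac{|J|^2+R^cJ_0^2}{\rho+\delta}\ud x+R^c\delta+\mathfrak b+(\mu+m+\nu)\big(|x|^2\1_{\{|x|>R-1\}}\big)\Big\}.
\]
\end{Proposition}

\begin{proof}
Since $\cW_2^2(\mu,\mu S)\le\mu(h^2)$, it is enough to apply Lemma \ref{le dual} to $\mu S$. Let $\Lip(f)\le4R$. We may assume $\nu(f)=0$, so that $|f|+|Sf|\le CR\jb x$. Write
\[
(\mu S-\nu)(f)=(\mu-m)(Sf)+\nu(Sf-f)+(m-\nu)(Sf).
\]
The last term is at most $\mathfrak b+\frac1{24}\|\nabla f\|_\nu^2$. In the first two, the integrals over $\B_R^c$ are bounded by the tail term of the statement. For the integrals over $\B_R$ we use
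\[
\partial_s(f*\phi_s)(y)=\int\nabla f(x)\cdot\Psi_s(x-y)\ud x .
\]
Integrating from $h(y)$ to $\ell$ gives
\[
(\mu-m)(\1_{\B_R}Sf)=\int fJ_0\ud x-\int\nabla f\cdot J\ud x .
\]
By \eqref{poisson2} and the bounds on $f$,
\[
\int_{\B_{R+1}}f^2(\rho+\delta)\ud x\le CR^c(\|\nabla f\|_\nu^2+\delta),\qquad
\int_{\B_{R+1}}|\nabla f|^2(\rho+\delta)\ud x\le\|\nabla f\|_\nu^2+CR^c\delta .
\]
By Young's inequality, $(\mu-m)(\1_{\B_R}Sf)$ is therefore at most
\[
\tfrac1{24}\|\nabla f\|_\nu^2+CR^c\delta+C\int\frac{|J|^2+R^cJ_0^2}{\rho+\delta}\ud x .
\]
Finally, integrate $\partial_s(f*\phi_s)(y)$ from $0$ to $h(y)$, and use that $\rho$ and $h$ vary by bounded factors at scale $\ell$:
\[
\nu(\1_{\B_R}|Sf-f|)\le C\int|\nabla f|\,h\,\rho\ud x\le\tfrac1{24}\|\nabla f\|_\nu^2+C\nu(h^2).\qedhere
\]
\end{proof}

\begin{Proposition}\label{pr ellX}
If $d\ge5$, then $\max_n\E\,\cW_2^2(\mu_n^X,\nu)\le CT^{-2/(d-2)}$.
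\end{Proposition}

\begin{proof}
Apply Proposition \ref{pr multi} with $\mu=\mu_n^X$, $m=\nu$, $R=N^\ve$ for a small $\ve$, $\delta=1/T$ and
\[
h=\min\big\{\ell,(T\rho)^{-1/(d-2)}\big\}.
\]
This resolution is admissible by Lemma \ref{le reg}, and $h\ge1/(CN)$ because $\rho$ is bounded. We have $\mathfrak b=0$, and the mean of the tail term is $O(N^{-K})$.

Let $x\in\B_{R+1}$, $s\le\ell$ and $|g|\le\1_{\B(x,s)}$. The Bismut--Elworthy--Li formula gives $\Lip(P_tg)\le Ce^{-\alpha t/4}$ for $t\ge1$ \cite[Section 2]{CPn}. (This also follows from \eqref{contr} and Lemma \ref{le euler}(d) below, on letting the step tend to $0$.) So the times $t\ge\tau:=C\log N$ contribute $O(N^{-K})$ to $\int_0^\infty|\mathrm{Cov}(g(X_0),g(X_t))|\ud t$. By Lemma \ref{le occ}(b), and since $\tau s^{1/2}\le C$, the times $t\le\tau$ contribute at most $C\nu(\B(x,s))\jb x^cs^2$. Hence
\[
\mathrm{Var}\,\mu_n^X(g)\le CT^{-1}\jb x^cs^{d+2}\rho(x)+CN^{-K}.
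\]
Only scales $s\ge h(x)/C$ contribute to $J(x)$. Since $d>4$, Minkowski's inequality gives, for a new $K$,
\[
\E|J(x)|^2\le CT^{-1}\jb x^c\rho(x)h(x)^{4-d}+CN^{-K},\qquad \E J_0(x)^2\le CR^cT^{-1}\rho(x)+CN^{-K}.
\]
Now $h^{4-d}\le R^c+(T\rho)^{\frac{d-4}{d-2}}$ and $h^2\rho\le T^{-\frac2{d-2}}\rho^{\frac{d-4}{d-2}}$. Therefore
\[
\E\,\cW_2^2(\mu_n^X,\nu)\le CT^{-\frac2{d-2}}\int\jb x^c\rho(x)^{\frac{d-4}{d-2}}\ud x+\frac{CR^c}T .
\]
The integral is finite by the decay of $\rho$. The last term is $O(T^{-2/(d-2)})$ if $\ve$ is small.
\end{proof}

\section{The frozen Euler scheme}\label{se frozen}

Let $Q_\g(y,\cdot)$ be the law of $y+\g B(y)+\sqrt\g\,\Sigma(y)Z$, where $Z$ is a standard Gaussian vector. Define
\[
Y_0=0,\qquad Y_k=Y_{k-1}+\g_kB(Y_{k-1})+\sqrt{\g_k}\,\Sigma(Y_{k-1})Z_k .
\]
This chain serves only in the proofs. Its empirical measure over a block is
\[
\mu_{N,n}=\frac1{H_n-H_N}\sum_{k=N+1}^nw_k\delta_{Y_{k-1}} .
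\]

\subsection{Some key properties}

\begin{Lemma}\label{le euler}
Assume \Hs, and let $\g$ be small enough.
\begin{enumerate}[(a)]
\item The kernel $Q_\g$ contracts $\cW_2^2$ by the factor $1-\alpha\g/2$, and so has a unique invariant law $\pi_\g$ in $\cP_2(\R^d)$. The second moments of $Y_k$ and $\pi_\g$ are bounded as $k\to\infty$ and $\g\to0$. Under \He, so are the moments of every order.
\item $\E|X_t-Y_{k-1}|^2\le C\g_k$ for $t\in[\Gamma_{k-1},\Gamma_k]$.
\item $\cW_2([Y_k],\pi_{\g_k})\le C/\Gamma_k$ for large $k$.
\item Under \He, for $j\ge1$ and bounded Borel $g$, the function $Q_\g^jg$ is Lipschitz and
\[
|\nabla Q_\g^jg|^2\le\frac C{j\g}\,Q_\g^j(g^2)\quad\text{a.e.}
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Start from $y$ and $y'$ with the same $Z$. After one step, the mean square distance is at most $(1-\alpha\g+L^2\g^2)|y-y'|^2$. For the moments, \eqref{lyap} and Taylor's formula give $Q_\g|x|^{2k}\le(1-\g/C)|x|^{2k}+C\g$ for small $\g$.

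(b) Let $\tilde Y_t$ be the continuous Euler interpolation. On $[\Gamma_{k-1},\Gamma_k]$ we have $\E|\tilde Y_t-Y_{k-1}|^2\le C\g_k$. It\^o's formula and \Hs\ then give $\frac{\mathrm d}{\mathrm dt}\E|X_t-\tilde Y_t|^2\le-\frac\alpha2\E|X_t-\tilde Y_t|^2+C\g_k$. Apply Lemma \ref{le elem}(a).

(c) Take a step $\g$ from $y$ and a step $(1+\tau)\g$ from $y'$, with the same $Z$ and $0\le\tau\le1$. The mean square distance is then at most $(1-\alpha\g/4)|y-y'|^2+C\g\tau^2\jb{y'}^2$. Hence $\cW_2(\pi_\g,\pi_{(1+\tau)\g})\le C\tau$. So $d_k=\cW_2([Y_k],\pi_{\g_k})$ satisfies $d_k\le(1-\alpha\g_k/4)(d_{k-1}+C/k)$, and Lemma \ref{le elem}(a) applies.

(d) We adapt the semigroup proof of the reverse Poincar\'e inequality \cite[Chapter 4]{BGL}. Write $Q=Q_\g$, and consider a point where $B$ and $\Sigma$ are differentiable. The coupling of (a) and the Cauchy--Schwarz inequality give $|\nabla Qf|^2\le Q|\nabla f|^2$ there, for Lipschitz $f$. In a unit direction $e$, the Fisher information of the Gaussian family $Q(y,\cdot)$ equals
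\[
\g^{-1}|a^{-1/2}(e+\g\partial_eB)|^2+\tfrac12\|a^{-1/2}(\partial_ea)a^{-1/2}\|_F^2 .
\]
This is at most $C/\g$, because $a^{-1/2}\Sigma$ has operator norm $1$. Thus $\g|\nabla Qg|^2\le C\big(Q(g^2)-(Qg)^2\big)$. Telescoping,
\[
Q^j(g^2)-(Q^jg)^2=\sum_{i=0}^{j-1}Q^i\Big(Q\big((Q^{j-1-i}g)^2\big)-(Q^{j-i}g)^2\Big)\ge\frac\g C\sum_{i=0}^{j-1}Q^i|\nabla Q^{j-i}g|^2\ge\frac{j\g}C|\nabla Q^jg|^2.\qedhere
\]
\end{proof}

\subsection{The bias for Lipschitz coefficients}

The usual way to estimate the bias is through the Poisson equation, as in \cite{MST}, and it requires smooth coefficients. Here we have only three derivatives of the solution, in $L^2(\nu)$. We will find that the bias on a test function equals a small term plus the bias on a smaller test function, and then absorb the latter.

\begin{Proposition}\label{pr bias}
Assume \He\ and let $\eta>0$. For all small $\g$ and all Lipschitz $f$,
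\[
|\pi_\g(f)-\nu(f)|\le C\g^{1-\eta}\cN(f),\qquad\text{where }\ \cN(f)=\|\nabla f\|_\nu+\g^2\Lip(f).
\]
\end{Proposition}

By Lemma \ref{le dual}, it follows that $\cW_2(\pi_\g,\nu)=O(\g^{1-\eta})$ for every $\eta>0$.

\begin{proof}
Write $Q=Q_\g$ and $\pi=\pi_\g$. For a small $\ve>0$, put $R=\g^{-\ve}$ and $\theta=1-2\ve$, so that $\g^{\theta/2}=R\sqrt\g$. Under $\nu$ and $\pi$, any polynomial has integral $O(\g^K)$ over $\B_{R-1}^c$.

\emph{Step 1: the Gaussian kernel.} For $s\le\g$, let $q_s(y,\cdot)$ be the density of $Q_s(y,\cdot)$. Let $\hat q_s(\cdot,x)$ be the Gaussian density with mean $x$ and covariance $s\,a(x)$. Put
\[
\cD_s=\{(y,x):|y|\le R,\ |x-y|\le R^2\sqrt s\}.
\]
For $|y|\le R$, the mass of $q_s(y,\cdot)$ outside $\B(y,R^2\sqrt s)$ is $O(e^{-R^2/C})$. The same holds for $\hat q_s(\cdot,x)$ outside $\B(x,R^2\sqrt s)$, when $|x|\le R$. On $\cD_s$ we have $|a(x)-a(y)|\le CR^3\sqrt s$, so the explicit densities give $\log(q_s/\hat q_s)=O(R^c\sqrt s)$. Together with Lemma \ref{le reg}(a), this yields
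\begin{equation}\label{kernel}
\rho(y)q_s(y,x)=\rho(x)\hat q_s(y,x)\big(1+O(R^cs^{\theta/2})\big)\quad\text{on }\cD_s .
\end{equation}
Take $s=\g$ and integrate in $y$. This shows that $|\nu Q-\nu|\le CR^c\sqrt\g\,\nu+\chi$, where $\chi$ is a measure of mass $O(\g^K)$. By induction, as long as $jR^c\sqrt\g\le1$,
\begin{equation}\label{iter}
|\nu Q^j-\nu|\le CjR^c\sqrt\g\,\nu+\chi_j,\qquad\chi_j(\R^d)\le Cj\g^K .
\end{equation}

\emph{Step 2: the error function.} Let $u$ and $v$ be as in Lemma \ref{le reg}(b), and let $F=(B,a/2)$, so that $\cL u=F\cdot v$. Put $E=\g^{-1}(Qu-u)-\cL u$. Invariance of $\pi$ gives $\pi(f)-\nu(f)=\pi(E)$. By It\^o's formula,
\[
E(y)=\frac1\g\int_0^\g F(y)\cdot(Q_tv-v)(y)\ud t .
\]
By \eqref{poissonk} and Morrey's inequality, $v$ is locally $\theta$-H\"older, with a constant of polynomial growth. Hence $|E(y)|\le C\jb y^c\g^{\theta/2}\Lip(f)$. With $g=\1_{\B_R}E$, we get
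\begin{equation}\label{g1}
\|g\|_\infty\le CR^c\sqrt\g\,\Lip(f),\qquad|\pi(f)-\nu(f)-\pi(g)|\le C\g\,\cN(f).
\end{equation}

\emph{Step 3: two integral bounds.} We claim that
\begin{equation}\label{g2}
\|g\|_\nu\le CR^c\sqrt\g\,\cN(f),\qquad|\nu(g)|\le CR^c\g\,\cN(f).
\end{equation}
Differentiating $v(y+sB(y)+\sqrt s\,\Sigma(y)Z)$ in $s$, we find
\[
E(y)=\int_0^\g\Big(1-\frac s\g\Big)\int q_s(y,x)\,\Theta_s(y,x)\cdot\nabla v(x)\ud x\ud s,\qquad
\Theta_s(y,x)=F(y)\otimes\Big(\frac{B(y)}2+\frac{x-y}{2s}\Big).
\]
The computation is justified by mollifying $v$, thanks to \eqref{poissonk} with $k=2d$. The same estimate and H\"older's inequality show that, for $|y|\le R$, the points $x$ with $(y,x)\notin\cD_s$ contribute at most $Ce^{-R^2/C}s^{-3/4}\Lip(f)$ to the inner integral. So, up to a uniform error $O(\g^K)\Lip(f)$, we may replace $g$ by the function $g_0$ obtained by integrating over $\cD_s$ only.

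On $\cD_s$ we have $|\Theta_s|\le CR^cs^{-1/2}$. The inequalities of Minkowski and Jensen, \eqref{kernel} and \eqref{poisson2} give
\[
\|g_0\|_\nu\le CR^c\int_0^\g s^{-1/2}\Big(\iint_{\cD_s}\rho(y)q_s(y,x)|\nabla v(x)|^2\ud y\ud x\Big)^{1/2}\ud s\le CR^c\sqrt\g\,\|\nabla f\|_\nu .
\]
This is the first bound. For the second, write
\[
\nu(g_0)=\int_0^\g\Big(1-\frac s\g\Big)\int A_s(x)\cdot\nabla v(x)\ud x\ud s,\qquad A_s(x)=\int\1_{\cD_s}\,\rho(y)q_s(y,x)\Theta_s(y,x)\ud y .
\]
By \eqref{kernel} and the local Lipschitz continuity of $F$, on $\cD_s$,
\[
\rho(y)q_s(y,x)\Theta_s(y,x)=\rho(x)\hat q_s(y,x)\Big(F(x)\otimes\frac{x-y}{2s}+O(R^cs^{-\ve})\Big).
\]
For $|x|\le R-1$, the domain of integration in $y$ is a ball centred at $x$. The leading term is odd in $y-x$, so it integrates to zero, and $|A_s(x)|\le CR^cs^{-\ve}\rho(x)$. For $|x|>R-1$, we use $|A_s|\le CR^cs^{-1/2}\rho\,\1_{\B_{R+1}}$, the Cauchy--Schwarz inequality and $\nu(\B_{R-1}^c)=O(\g^K)$. With \eqref{poisson2}, we obtain $|\nu(g_0)|\le CR^c\g\|\nabla f\|_\nu$, which proves \eqref{g2}.

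\emph{Step 4: absorption.} Fix an exponent $c$ for which \eqref{iter}--\eqref{g2} hold, and let $j=\lceil R^{2c+1}\rceil$. For small $\ve$ and $\g$, we have $jR^c\sqrt\g\le1$. By Lemma \ref{le euler}(d) and \eqref{iter}--\eqref{g2},
\[
\cN(Q^jg)\le\frac C{\sqrt{j\g}}\big(\|g\|_\nu+\g^2\|g\|_\infty\big)\le\frac{CR^c}{\sqrt j}\,\cN(f)\le\frac12\,\cN(f)
\]
when $\g$ is small. Since $\pi Q^j=\pi$,
\[
\pi(g)=\nu(g)+(\nu Q^j-\nu)(g)+(\pi-\nu)(Q^jg).
\]
By \eqref{iter}--\eqref{g2}, the first two terms are at most $CjR^{2c}\g\,\cN(f)$ in absolute value. Let $M$ be the supremum of $|(\pi-\nu)(f)|/\cN(f)$ over nonconstant Lipschitz functions. It is finite, being at most $\g^{-2}\cW_2(\pi,\nu)$. We have shown that $M\le CR^{4c+1}\g+M/2$. As $\ve$ is arbitrarily small, the result follows.
\end{proof}

\subsection{Convergence of the empirical measure}

\begin{Proposition}\label{pr block}
In both cases of Theorem \ref{th L2}, and for every $\eta>0$,
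\[
\max_n\E\,\cW_2^2(\mu_{N,n},\nu)\le CN^{-2\zeta}\Lambda_N^2,\qquad\E\max_n\cW_2^2(\mu_{N,n},\nu)\le CN^{-2\zeta+\eta}.
\]
\end{Proposition}

\begin{proof}
Lemma \ref{le euler}(b) gives $\E\max_n\cW_2^2(\mu_{N,n},\mu_n^X)\le C\g$. So case i) follows from Proposition \ref{pr deg}. The bound with $\Lambda_N=1$ in case ii) follows from Proposition \ref{pr ellX}, because $\g\le CT^{-2/(d-2)}$ when $r\ge2/d$. It remains to prove the maximal inequality under \He. We apply Proposition \ref{pr multi} to $\mu_{N,n}$ and its mean $m_n$, with
\[
R=N^\ve,\qquad\delta=\g^2+1/T,\qquad\text{and a constant resolution }h\in[1/N,\ell].
\]
Put $\bar m=m_{4N}$. Since $\mu_{N,n}\le C\mu_{N,4N}$, the maximum of the tail terms has mean $O(N^{-K})$.

\emph{Step 1: bias.} By Proposition \ref{pr bias} and Lemma \ref{le euler}(c),
\begin{equation}\label{marg}
|(m_n-\nu)(f)|\le CR\g\|\nabla f\|_\nu+C\delta\,\Lip(f).
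\end{equation}
Here $Sf=f*\phi_h$. If $\Lip(f)\le4R$, then $\Lip(Sf)\le4R$, and Lemma \ref{le reg}(a) gives $\|\nabla Sf\|_\nu^2\le C\|\nabla f\|_\nu^2+CN^{-K}$. Hence $\mathfrak b\le CR^2\delta$.

Next apply \eqref{marg} to a $1/\ell$-Lipschitz function lying between $\1_{\B(x,\ell)}$ and $\1_{\B(x,2\ell)}$. This gives $\bar m(\B(x,\ell))\le CR^c(\rho(x)+\delta)$ for $x\in\B_{R+2}$. Covering $\B_{R+2}$ by $O(R^c)$ such balls, we deduce that, for $s\le\ell$,
\begin{equation}\label{mass}
\int_{\B_{R+1}}\frac{\bar m(\B(x,s))}{\rho(x)+\delta}\ud x\le Cs^d\int_{\B_{R+2}}\frac{\bar m(\mathrm dy)}{\rho(y)+\delta}\le CR^cs^d .
\end{equation}

\emph{Step 2: occupation times.} Let $x\in\B_{R+1}$, $s\le\ell$, and $M=\lceil C\g^{-1}\log N\rceil$. Put $V_s=1$ if $d\le2$, and $V_s=s^2+\g$ if $d\ge3$. We claim that, for all $y$ and $N\le j<4N$,
\begin{equation}\label{occY}
\g\sum_{k=j}^{(j+M)\wedge4N}\P\big(Y_k\in\B(x,s)\,|\,Y_j=y\big)\le CR^cV_s .
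\end{equation}
This is trivial for $d\le2$. For $d\ge3$, split the sum into $O(\log N)$ groups of at most $\lceil1/\g\rceil$ steps, and stop at the first visit to $\B(x,s)$ in each group. It is then enough to treat one group, started from a point $y\in\B_{R+2}$. Run the diffusion from $y$ with the same Brownian motion. By the standard strong error estimate on a bounded time interval, at each time its distance to the last iterate has $k$-th moment at most $C_kR^k\g^{k/2}$, for every $k$. This distance therefore exceeds $R^2\sqrt\g$ with probability at most $C\g$. Lemma \ref{le occ}(b), applied to $\B(x,s+R^2\sqrt\g)$, gives \eqref{occY}.

\emph{Step 3: variance.} Let $|g|\le\1_{\B(x,s)}$. By Lemma \ref{le euler}(a) and (d), the map $y\mapsto\E[g(Y_k)|Y_j=y]$ has Lipschitz constant at most $C\g^{-1/2}e^{-\g(k-j)/C}$ for $N\le j<k\le4N$. So the lags $k-j>M$ have covariance $O(N^{-K})$, if the constant in $M$ is large enough. By \eqref{occY},
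\[
\sum_{k=j}^{4N}|\mathrm{Cov}(g(Y_j),g(Y_k))|\le CR^c\g^{-1}V_s\,\P\big(Y_j\in\B(x,s)\big)+CN^{1-K}.
\]
Lemma \ref{le elem}(b) then gives
\[
\E\max_n|(\mu_{N,n}-m_n)(g)|^2\le CR^c\,\frac{V_s}T\,\bar m(\B(x,s))+CN^{-K}.
\]

\emph{Step 4: conclusion.} Combine this with \eqref{mass} and Minkowski's inequality in the variable $s$. The term $J_0$ contributes $CR^c/T$, and Proposition \ref{pr multi} yields
\[
\E\max_n\cW_2^2(\mu_{N,n},\nu)\le Ch^2+CR^c\Big\{\g^2+\frac1T+\frac1T\Big(\int_h^\ell s^{-d/2}V_s^{1/2}\ud s\Big)^2\Big\}.
\]
For $d\le2$, take $h=1/N$. The integral is $O(\log N)$, and the bound is $CR^c(\g^2+1/T)$. For $d\ge3$, since $\g/T=1/N$, the last term in braces is at most $CR^c(T^{-1}+T^{-1}h^{4-d}+N^{-1}h^{2-d})$. Take $h=\min\{\ell,\max\{N^{-1/d},T^{-1/(d-2)}\}\}$. In every dimension we arrive at
\[
\E\max_n\cW_2^2(\mu_{N,n},\nu)\le CR^c\Big(\g^2+T^{-\frac2{(d-2)\vee2}}+N^{-\frac2d}\Big)\le CN^{-2\zeta+c\ve}.\qedhere
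\]
\end{proof}

\section{Numerical scheme}\label{se scheme}

\subsection{Stability}

The following estimate is a discrete, weighted counterpart of \cite[Proposition 3.1]{CP}. It compares \eqref{scheme} directly with the frozen chain, so that no strong discretization error appears. Put
\[
\nu_n^Y=\frac1{H_n}\sum_{k=1}^nw_k\delta_{Y_{k-1}},\qquad s_n=\E\,\cW_2^2(\nu_n^Y,\nu),\qquad e_n=\E|\bar\cX_n-Y_n|^2,\qquad G_n=\sum_{k=1}^nw_ke_{k-1}.
\]
Note that $\E\,\cW_2^2(\bar\nu_n,\nu_n^Y)\le G_n/H_n$.

\begin{Proposition}\label{pr stab}
Under \Hs, for every $\vartheta\in(0,\vs)$,
\[
\frac{G_n}{H_n}\le Cn^{-\kappa\vartheta}\Big(1+\E|\bar\cX_0|^2+\sum_{k=1}^nk^{\kappa\vartheta-1}s_k\Big).
\]
\end{Proposition}

\begin{proof}
Choose $0<\alpha'<\alpha''<\alpha$, $\beta'>\beta$ and $\ve>0$ such that $(1+\ve)\beta'/\alpha'<1-\vartheta$. Expanding the square and using \Hs, we get for large $n$
\[
e_n\le(1-\alpha\g_n+2L^2\g_n^2)e_{n-1}+(\beta\g_n+2L^2\g_n^2)\cE_{n-1}^2\le(1-\alpha''\g_n)e_{n-1}+\beta'\g_n\cE_{n-1}^2 .
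\]
Let $z_n=w_n/(\alpha'\g_n)$ and $U_n=G_n+z_ne_n$. Since $z_n/z_{n-1}=1+O(1/n)=1+o(\g_n)$, for large $n$ we have
\[
w_n+z_n(1-\alpha''\g_n)=z_n\big(1-(\alpha''-\alpha')\g_n\big)\le z_{n-1}.
\]
Thus $U_n\le U_{n-1}+(\beta'/\alpha')w_n\cE_{n-1}^2$. Moreover $\cE_{n-1}^2\le(1+\ve)U_{n-1}/H_{n-1}+Cs_{n-1}$, and $w_n/H_{n-1}\sim\kappa/n$. So there is $n_0$ such that
\[
U_n\le\Big(1+\frac{\kappa(1-\vartheta)}n\Big)U_{n-1}+Cn^{\kappa-1}s_{n-1},\qquad n>n_0 .
\]
By linear growth, $U_{n_0}\le C(1+\E|\bar\cX_0|^2)$. Iterate, and use $H_n\asymp n^\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{th L2}}

Let $N$ be the power of $2$ with $2N\le n<4N$. Split $\{1,\dots,n\}$ into $\{1\}$, the blocks $(M,2M]$ with $M<N$ a power of $2$, and $(N,n]$. By convexity,
\begin{equation}\label{dyadic}
\cW_2^2(\nu_n^Y,\nu)\le Cn^{-\kappa}\Big(1+\sum_{M}M^\kappa\,\cW_2^2(\mu_{M,2M},\nu)+N^\kappa\,\cW_2^2(\mu_{N,n},\nu)\Big).
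\end{equation}
We also have $\cE_n^2\le2G_n/H_n+2s_n$.

Suppose first that $2\zeta<\kappa\vs$. Increasing $\vartheta$ if necessary, we may assume $2\zeta<\kappa\vartheta$. Proposition \ref{pr block} and \eqref{dyadic} give $s_n\le Cn^{-2\zeta}\Lambda_n^2$. The sum in Proposition \ref{pr stab} is then at most $Cn^{\kappa\vartheta-2\zeta}\Lambda_n^2$, and the theorem follows.

Suppose now that $2\zeta\ge\kappa\vs$, and pick $\vartheta'\in(\vartheta,\vs)$. The block errors in Proposition \ref{pr block} are $O(N^{-\kappa\vartheta'})$, so \eqref{dyadic} gives $s_n\le Cn^{-\kappa\vartheta'}$. The sum in Proposition \ref{pr stab} is bounded, and the theorem follows again. \qed

\subsection{Proof of Theorem \ref{th as}}

Let $N$ be a power of $2$. For $2N\le n<4N$,
\[
\cW_2^2(\bar\nu_n,\nu_n^Y)\le\frac1{H_{2N}}\sum_{k=1}^{4N}w_k|\bar\cX_{k-1}-Y_{k-1}|^2 .
\]
The right-hand side does not depend on $n$. Its mean is at most $CG_{4N}/H_{4N}$, which is $O(N^{-2\zeta^\star+\eta})$ by the previous proof. With \eqref{dyadic} and the maximal inequality of Proposition \ref{pr block}, we obtain
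\[
\E\max_{2N\le n<4N}\cW_2^2(\bar\nu_n,\nu)\le CN^{-2\zeta^\star+\eta}.
\]
Multiply by $N^{2\zeta^\star-2\eta}$ and sum over the powers of $2$. The resulting series has finite mean, so its terms tend to $0$ almost surely. \qed

\section{Lower bounds}\label{se lower}

We prove Theorem \ref{th lower} by giving a lower bound for each of the terms in $\zeta^\star$. Replacing $(b,\sigma)$ by $(tb,\sqrt t\sigma)$ amounts to multiplying the steps by $t$, and changes neither $\nu$ nor $\vs$. So we may assume $\g_1=1/2$. A model without interaction that satisfies \Hs\ does so for every $\beta\in[0,\alpha)$, hence for any prescribed $\vs$. Below, $n$ is large, $\mathbf e$ is the first basis vector, and $\|\mu\|=\cW_2(\mu,\delta_0)$.

\subsection{Elliptic models}

\paragraph{The term $1/d$.}
Under \He, the density $\rho$ is bounded. So $n$ balls of radius $t=n^{-1/d}/C$ carry at most half of the mass of $\nu$. Every $\mu$ with at most $n$ atoms therefore satisfies
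\begin{equation}\label{quant}
\cW_2(\mu,\nu)\ge t/\sqrt2 .
\end{equation}

\paragraph{The terms $r$, $(1-r)/2$ and $(1-r)/(d-2)$.}
Take $b=-x$ and $\sigma=\sqrt2I_d$, so that $\nu$ is the standard Gaussian law. Let $\bar\cX_0$ be centred Gaussian with covariance $2I_d$. The variance $v_k$ of one coordinate of $\bar\cX_k$ satisfies
\[
v_k-1=(1-\g_k)^2(v_{k-1}-1)+\g_k^2 .
\]
By induction, $v_{k-1}\ge1+\g_k/2$. Hence $\cE_n\ge(\E\|\bar\nu_n\|^2)^{1/2}-\sqrt d\ge\g_n/C$.

The covariances of the first coordinates of $\bar\cX_j$ and $\bar\cX_k$ are nonnegative. They are at least $1/C$ when $n/2\le j\le k\le j+1/\g_n$. So the mean of $\bar\nu_n$ has variance at least $1/(Cn\g_n)$, and $\cE_n\ge\Gamma_n^{-1/2}/C$.

Let $d\ge5$. We use a covering argument, as in the lower bounds of \cite{WZ}. Cut $[0,\Gamma_n]$ into intervals of length $t^2\le1$. Replace each $\bar\cX_k$ by the first iterate whose time lies in the same interval as $\Gamma_k$. This moves $\bar\nu_n$ by at most $Ct$ in quadratic mean, and leaves at most $1+\Gamma_n/t^2$ atoms. By \eqref{quant},
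\[
\cE_n\ge(1+\Gamma_n/t^2)^{-1/d}/C-Ct .
\]
Taking $t=t_0\Gamma_n^{-1/(d-2)}$ with $t_0$ small gives $\cE_n\ge\Gamma_n^{-1/(d-2)}/C$.

\paragraph{The term $\kappa\vs/2$.}
Let $\theta=\sqrt{1-\vs}$, and take
\[
b(x,\mu)=-x+\theta\big(\|\mu\|-\sqrt d\big)\mathbf e,\qquad\sigma=\sqrt2I_d .
\]
This is a $d$-dimensional version of a test model of \cite{CP}. It satisfies \He\ with $\alpha=1$ and $\beta=\theta^2$, and $\nu$ is the standard Gaussian law. Consider the deterministic recursion $x_0=y_0=1$,
\[
x_n=(1-\g_n)x_{n-1}+\g_n\theta y_{n-1},\qquad y_n^2=\frac1{H_n}\sum_{k=1}^nw_kx_{k-1}^2 .
\]
By induction, $(x_n)$ and $(y_n)$ are nonincreasing and $\theta y_n\le x_n\le y_n$. Bernoulli's inequality then gives, for $n\ge2$,
\[
H_ny_n^2\ge H_{n-1}y_{n-1}^2\Big(1+\theta^2\frac{w_n}{H_{n-1}}\Big)\ge H_{n-1}y_{n-1}^2\Big(\frac{H_n}{H_{n-1}}\Big)^{\theta^2}.
\]
Hence $y_n^2\ge H_n^{-\vs}$.

Start the scheme from $M\mathbf e$, with $M\ge0$, and let $D_n=\max_{k\le n}\|\bar\cX_k-Mx_k\mathbf e\|_2$. For $k\le n$, the $L^2$ norm of $\|\bar\nu_k\|-My_k$ is at most $D_n$. Subtracting the two recursions, and using $\sum_{k\le n}\g_k\prod_{k<i\le n}(1-\g_i)\le1$, we get $D_n\le C+\theta(D_n+\sqrt d)$. So $D_n\le C$ uniformly in $M$, and $\cE_n\ge My_n-C$.

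Now let $M$ be random, with density proportional to $t^{-3}(\log t)^{-2}$ on $[2,\infty)$. Then $M\in L^2$, and conditioning on $M$ gives
\[
\cE_n^2\ge\E\big(MH_n^{-\vs/2}-C\big)_+^2\ge\frac{H_n^{-\vs}}{C\log n}.
\]
This completes case ii). The last example also serves for case i).

\subsection{Degenerate and heavy-tailed models}

In the remaining examples there is no interaction and $\bar\cX_0=0$.

\paragraph{The term $r/2$.}
Let $\varphi\in C_c^\infty(\R)$ be nonzero. With a scalar Brownian motion, consider
\begin{align*}
\mathrm dX^1&=-X^1\ud t+\sqrt2\ud W,\\
\mathrm dX^2&=\big(-X^2+(\varphi+\varphi'')(X^1)-X^1\varphi'(X^1)\big)\ud t+\sqrt2\,\varphi'(X^1)\ud W,
\end{align*}
and $\mathrm dX^i=-X^i\ud t$ for $i\ge3$. After multiplying $\varphi$ by a small constant, \Hs\ holds, and $\nu$ has all moments. The Lipschitz function $U(x)=x^2-\varphi(x^1)$, in which superscripts denote coordinates, satisfies $\mathrm dU(X_t)=-U(X_t)\ud t$. So $U$ vanishes on the support of $\nu$.

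Put $U_k=U(\bar\cX_k)$. Taylor's formula gives $U_k=(1-\g_k)U_{k-1}+\xi_k$, where, with remainders in $L^2$,
\[
\xi_k=-\g_k\varphi''(\bar\cX^1_{k-1})(Z_k^2-1)+O(\g_k^{3/2}),\qquad\E[\xi_k|\cF_{\Gamma_{k-1}}]=O(\g_k^2).
\]
Since $\bar\cX_k^1$ converges in law to a standard Gaussian variable, $\E\xi_k^2\ge\g_k^2/C$ for large $k$. Thus $\E U_k^2\ge(1-3\g_k)\E U_{k-1}^2+\g_k^2/C$. By Lemma \ref{le elem}(a), $\E U_k^2\ge\g_k/C$. Hence $\cE_n^2\ge\E\,\bar\nu_n(U^2)/C\ge\g_n/C$.

\paragraph{The term $(1-r)/(d-1)$.}
Let $x_0=3\mathbf e$ and $D=\B(x_0,1)$. Take $b=-x$ and $\sigma=s(x)I_d$. Here $s$ is smooth, zero on $D$, positive elsewhere, constant outside a compact set, and such that $d\,\Lip(s)^2\le1$. Then \Hs\ holds, and $\nu$ has all moments.

We first check that $\nu$ is absolutely continuous and charges $\B(x_0,1/4)$. Every trajectory leaves $D$, so $\nu(D^c)>0$, and $\nu$ is absolutely continuous on $D^c$ by \cite{BKR}. The SDE generates a flow of diffeomorphisms \cite[Chapter V]{IW}, so $P_t$ preserves absolute continuity. The absolutely continuous part of $\nu$ is therefore invariant and nonzero. By uniqueness, it equals $\nu$. From any point of $D^c$, the associated control system can be steered within $D^c$ arbitrarily close to $4\mathbf e$. The drift then carries it close to $x_0$. By the support theorem \cite[Chapter VI]{IW}, $x_0$ belongs to the support of $\nu$.

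In $D$ the scheme moves radially, at speed at most $4$. So if $\bar\cX_j\in\B(x_0,1/2)$, then $\bar\cX_k$ stays in $D$ and on the line $\R\bar\cX_j$ as long as $0\le\Gamma_k-\Gamma_j\le1/8$. The atoms of $\bar\nu_n$ in $\B(x_0,1/2)$ thus lie on at most $8\Gamma_n+1$ lines. The $t$-neighbourhood of these lines meets $D$ in a set of volume at most $C\Gamma_nt^{d-1}$. Take $t=t_0\Gamma_n^{-1/(d-1)}$ with $t_0$ small. By absolute continuity, at least half of the mass that $\nu$ gives to $\B(x_0,1/4)$ lies at distance at least $t$ from every atom. Hence $\cW_2(\bar\nu_n,\nu)\ge\Gamma_n^{-1/(d-1)}/C$.

\paragraph{The term $(1-r)(p-1)/(2p)$.}
Let $p'>p$ and $\theta^2=2/(2p'-1)<2$. Consider
\[
\mathrm dX^1=-X^1\ud t+\theta\sqrt{1+|X^1|^2}\ud W,\qquad\mathrm dX^i=-X^i\ud t\quad(i\ge2).
\]
Assumption \Hs\ holds with $\alpha=2-\theta^2$. The first marginal of $\nu$ has density proportional to $(1+y^2)^{-p'-1/2}$, so $\nu$ has a moment of order $2p$. The function $U(x)=(1+|x^1|^2)^p$ satisfies $\cL U\le C-U/C$. By Taylor's formula, $Q_\g U\le U+C\g$ for small $\g$. The maximal inequality for nonnegative supermartingales shows that, with probability at least $1/2$, all atoms of $\bar\nu_n$ satisfy $|x^1|\le R:=C\Gamma_n^{1/(2p)}$. On this event,
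\[
\cW_2^2(\bar\nu_n,\nu)\ge R^2\,\nu(|x^1|>2R)\ge R^{2-2p'}/C .
\]
So $\cE_n\ge\Gamma_n^{-(p'-1)/(2p)}/C$. Choosing $p'$ close to $p$ completes the proof of Theorem \ref{th lower}. \qed

\begin{thebibliography}{99}\small
\bibitem{ABCK} A. Alfonsi, V. Bally, L. Caramellino and A. Kohatsu-Higa. Ergodic approximation for the invariant distribution: an abstract framework for law-dependent dynamics. arXiv:2606.28067.
\bibitem{AJK} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa. Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24, 2014.
\bibitem{ABRS} H. AlRachid, M. Bossy, C. Ricci and L. Szpruch. New particle representations for ergodic McKean-Vlasov SDEs. arXiv:1901.05507.
\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
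\bibitem{BKR} V. I. Bogachev, N. V. Krylov and M. R\"ockner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. \emph{Comm. Partial Differential Equations} 26, 2001.
\bibitem{CP} J.-F. Chassagneux and G. Pag\`es. Computing the invariant distribution of McKean-Vlasov SDEs by ergodic simulation. arXiv:2406.13370.
\bibitem{CPn} J.-F. Chassagneux and G. Pag\`es. A note on the $\cW_2$-convergence rate of the empirical measure of an ergodic $\R^d$-valued diffusion. arXiv:2502.07704.
\bibitem{CL} Y. Cui and X. Li. The convergence of the EM scheme in empirical approximation of invariant probability measure for McKean-Vlasov SDEs. arXiv:2404.04781.
\bibitem{DGNT} V. Divol, H. Gu\'erin, D.-T. Nguyen and V. C. Tran. Measure estimation on a manifold explored by a diffusion process. arXiv:2410.11777.
\bibitem{DJL} K. Du, Y. Jiang and J. Li. Empirical approximation to invariant measures for McKean-Vlasov processes: mean-field interaction vs self-interaction. arXiv:2112.14112.
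\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{GM} M. Giaquinta and L. Martinazzi. \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}. Edizioni della Normale, 2012.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, 1989.
\bibitem{LP} D. Lamberton and G. Pag\`es. Recursive computation of the invariant distribution of a diffusion. \emph{Bernoulli} 8, 2002.
\bibitem{Le} M. Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI} 457, 2017.
\bibitem{MST} J. C. Mattingly, A. M. Stuart and M. V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM J. Numer. Anal.} 48, 2010.
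\bibitem{PP23} G. Pag\`es and F. Panloup. Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds. arXiv:2012.14310.
\bibitem{PP26} G. Pag\`es and F. Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986.
\bibitem{Pe} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 2018.
\bibitem{SWWZ} R. L. Schilling, J. Wang, B. Wu and J.-X. Zhu. Convergence rates for the $p$-Wasserstein distance of the empirical measures of an ergodic Markov process. arXiv:2512.22935.
\bibitem{WZ} F.-Y. Wang and J.-X. Zhu. Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.
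\end{thebibliography}

\appendix
\section{Appendix}

\subsection{A recursion and a maximal inequality}

Part (a) below is a form of Chung's lemma, and part (b) is the Rademacher--Menshov inequality.

\begin{Lemma}\label{le elem}
\begin{enumerate}[(a)]
\item Let $x_k\ge0$ and $A,A',s>0$. If $x_k\le(1-A\g_k)x_{k-1}+A'\g_kk^{-s}$ for large $k$, then $x_k\le Ck^{-s}$. If the reverse inequality holds for large $k$, then $x_k\ge k^{-s}/C$ for large $k$.
\item Let $\xi_1,\dots,\xi_M$ be random variables with $\E(\sum_{k\in I}\xi_k)^2\le\sum_{k\in I}a_k$ for every interval $I$ of indices. Then
\[
\E\max_{m\le M}\Big(\sum_{k\le m}\xi_k\Big)^2\le(\log_22M)^2\sum_{k\le M}a_k .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $(k-1)^{-s}=k^{-s}(1+o(\g_k))$. So, for large $k$, large multiples of $k^{-s}$ are supersolutions of the recursion and small multiples are subsolutions.

(b) An initial segment is a disjoint union of dyadic intervals of distinct lengths, and there are at most $\log_22M$ possible lengths. Apply the Cauchy--Schwarz inequality and sum over all dyadic intervals.
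\end{proof}

\subsection{A truncated $H^{-1}$ bound}

The next lemma is a truncated, dual form of Peyre's inequality \cite{Pe}. The proof by the Hopf--Lax semigroup follows \cite{Le}.

\begin{Lemma}\label{le dual}
Let $\mu,\nu\in\cP_2(\R^d)$, with $\nu$ absolutely continuous, and let $R>0$. Then
\[
\tfrac12\cW_2^2(\mu,\nu)\le\sup_{\Lip(f)\le4R}\Big\{(\mu-\nu)(f)-\tfrac18\|\nabla f\|_\nu^2\Big\}+2(\mu+\nu)\big(|x|^2\1_{\{|x|>R\}}\big).
\]
\end{Lemma}

\begin{proof}
Let $k(z)=|z|^2/2$ for $|z|\le2R$, and $k(z)=2R|z|-2R^2$ otherwise. Then $k$ is $2R$-Lipschitz, and
\[
k(x-y)\le\tfrac12|x-y|^2\le k(x-y)+2|x|^2\1_{\{|x|>R\}}+2|y|^2\1_{\{|y|>R\}} .
\]
Put $\psi_t(x)=\inf_y\{\psi(y)+|x-y|^2/(2t)\}$. By Kantorovich duality, the optimal cost for $k$ is at most the supremum of $\mu(\psi_1)-\nu(\psi)$ over $2R$-Lipschitz functions $\psi$. For such a $\psi$, the function $\psi_t$ is $2R$-Lipschitz, is nonincreasing in $t$, and solves $\partial_t\psi_t=-\frac12|\nabla\psi_t|^2$ almost everywhere. So, for $t\in[0,1]$,
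\[
\mu(\psi_1)-\nu(\psi)\le(\mu-\nu)(\psi_t)-\frac12\int_0^t\|\nabla\psi_s\|_\nu^2\ud s .
\]
Integrate against the probability measure $2(1-t)\ud t$ on $[0,1]$. With $f_t=2(1-t)\psi_t$, which is $4R$-Lipschitz, the right-hand side becomes
\[
\int_0^1\Big\{(\mu-\nu)(f_t)-\tfrac18\|\nabla f_t\|_\nu^2\Big\}\ud t .\qedhere
\]
\end{proof}

\end{document}
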